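\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\probForb}{\textsc{Connected Secluded $\cF$-Free Subgraph}\xspace}

\begin{document}

\title{Finding Connected Secluded Subgraphs by Greedy Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be a finite set of graphs. The \probForb problem asks for a heavy connected induced subgraph that has at most $t$ neighbors in the rest of the graph and contains no member of $\cF$ as an induced subgraph. Golovach, Heggernes, Lima and Montealegre proved by recursive understanding that the problem is FPT when parameterized by $t$, with a triple-exponential running time. Jansen, de Kroon and W{\l}odarczyk obtained a single-exponential running time by extending the branching procedure for important separators. We give a short proof of the single-exponential bound, which uses one greedy packing and two unmodified textbook algorithms. The point is that a solution contains only $\Oh(t)$ vertices of the packing. Hence ordinary important separators enclose it in a set that is $\Oh(t)$ vertex deletions away from being $\cF$-free.
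\end{abstract}

\section{Introduction}\label{sec:intro}

Finding a largest induced subgraph with a prescribed property is a basic task in graph algorithms, and it is NP-hard for every nontrivial hereditary property~\cite{LewisY80}. In the \emph{secluded} versions of this task, the subgraph must also be well isolated from the remaining vertices. A set $C$ of vertices of a graph $G$, or the subgraph it induces, is \emph{$t$-secluded} if $|N_G(C)|\leq t$. Seclusion by itself does not give tractability: van Bevern et al.~\cite{BevernFMMSS18} showed that finding a $t$-secluded independent set of size $k$ is W[1]-hard for the parameter $k+t$. This led Golovach, Heggernes, Lima and Montealegre~\cite{GolovachHLM20} to ask for connected solutions. Their main theorem concerns the following problem, where $\cF$ is a fixed finite set of graphs that need not be connected.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
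\probForb\par\smallskip
\begin{tabular}{@{}p{0.1\linewidth}p{0.85\linewidth}@{}}
\emph{Input:} & A graph $G$, weights $\omega\colon V(G)\to\mathbb{Z}_{>0}$, and integers $t\geq 0$ and $w\geq 1$.\\
\emph{Task:} & Decide whether there is a $t$-secluded set $C\subseteq V(G)$ with $\omega(C)\geq w$ such that $G[C]$ is connected and $\cF$-free.
\end{tabular}
\end{minipage}}
\end{center}

Golovach et al.~\cite[Theorem~1]{GolovachHLM20} solved the problem in time $2^{2^{2^{\Oh(t\log t)}}}\cdot n^{\Oh(1)}$, where the hidden constants depend on $\cF$. Their proof uses the recursive understanding technique of Chitnis et al.~\cite{ChitnisCHPP16}, representatives of boundaried graphs, and a series of reduction rules. Jansen, de Kroon and W{\l}odarczyk~\cite{JansenKW25} reduced the dependence on $t$ to $2^{\Oh(t)}$, and theirs is the simplest earlier proof that we know. They build the forbidden subgraphs into the branching procedure for important separators. The resulting recursion enlarges both sides of a cut, uses both closest and farthest minimum separators, and is analyzed by a three-part measure that sometimes decreases only in the step after a branching. Recently, Bla\v{z}ej et al.~\cite{BlazejJORS26} studied related maximal sets for all hereditary CMSO properties, by an induction that involves finite-state replacement.

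We show that the forbidden subgraphs and the separators can be handled one after the other. This gives a short proof of the following theorem, which implies the theorem of Golovach et al.\ and has the same dependence on $t$ as the result of Jansen et al.

\begin{theorem}\label{thm:forb}
For every fixed finite set of graphs $\cF$, \probForb can be solved in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{theorem}

The idea is easiest to see when the members of $\cF$ are connected. Let $T$ be the vertex set of a maximal packing of disjoint forbidden subgraphs, and let $C$ be a solution. A packed subgraph that meets $C$ must meet $N_G(C)$, so $|C\cap T|=\Oh(t)$. Therefore $C$ stays $\Oh(t)$-secluded when a pendant neighbor is attached to each vertex of $T$, and important separators give a set $D\supseteq C$ with $|D\cap T|=\Oh(t)$. Now $D$ can be made $\cF$-free by deleting $\Oh(t)$ vertices outside $C$, and we find such vertices by branching. Inside an $\cF$-free set only the seclusion constraint is left, and important separators finish the job. If $\cF$ has disconnected members, we first guess a constant number of vertices of $C$.

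Several ingredients come from earlier work. Golovach et al.\ already branch on deletion sets and then apply important separators, in the case of their high connectivity phase where the solution is almost the whole graph. The observation that a connected forbidden subgraph meeting $C$ also meets $N_G(C)$ is used by Jansen et al. So is the idea of recording which unions of components of forbidden graphs occur in the solution, and Lemma~\ref{lem:swap} is a version of their rearrangement argument. Bounding the reachable terminals through important separators is in the spirit of Marx's anti-isolation lemma (see~\cite{PilipczukW18}) and of the work of Anand et al.~\cite{AnandLLS25}. Our contribution is the use of a packing to reach a small deletion set in an arbitrary graph, which replaces the recursions of both~\cite{GolovachHLM20} and~\cite{JansenKW25}.

In Section~\ref{sec:defs} we recall the two textbook algorithms. We include their proofs, so that the paper relies only on the max-flow min-cut theorem and its algorithm. Theorem~\ref{thm:forb} is proved in Section~\ref{sec:forb}, and in Section~\ref{sec:concl} we compare the resulting bounds with those of~\cite{JansenKW25}.

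\section{Preliminaries}\label{sec:defs}

Graphs are finite, simple and undirected, and $n=|V(G)|$. For $C\subseteq V(G)$, the set $N_G(C)$ consists of the vertices outside $C$ that have a neighbor in $C$, and $N_G[C]=C\cup N_G(C)$. We omit the subscript when the graph is $G$. A graph is \emph{$\cF$-free} if none of its induced subgraphs is isomorphic to a member of $\cF$. We call a set $C$ \emph{$\cF$-free} if $G[C]$ is $\cF$-free, and \emph{connected} if $G[C]$ is nonempty and connected. Throughout, $\cF$ is a fixed finite set of nonempty graphs, each with at most $d$ vertices, where $d\geq 1$. Arithmetic operations on weights are counted as single steps.

Since $|N(A)|=|N[A]|-|A|$, $N[A\cup B]=N[A]\cup N[B]$ and $N[A\cap B]\subseteq N[A]\cap N[B]$, we have the submodular inequality
\begin{equation}\label{eq:submod}
|N(A\cup B)|+|N(A\cap B)|\leq |N(A)|+|N(B)|.
\end{equation}

The first lemma is the enumeration of important separators, due to Marx~\cite{Marx06} and Chen, Liu and Lu~\cite{ChenLL09} (see also~\cite[Chapter~8]{CyganFKLMPPS15}), stated in terms of secluded sets. It does not involve $\cF$.

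\begin{lemma}[\cite{ChenLL09,Marx06}]\label{lem:imp}
Let $G$ be a graph, let $A,U\subseteq V(G)$ with $A$ connected, and let $k\geq 0$ be an integer. Call a set $C$ \emph{feasible} if it is connected and $k$-secluded and $A\subseteq C\subseteq U$. In time $4^k\cdot n^{\Oh(1)}$ one can list at most $4^k$ feasible sets such that every feasible set is contained in one of them.
\end{lemma}

\begin{proof}
Let $\lambda(A)$ be the minimum of $|N(R)|$ over all $R$ with $A\subseteq R\subseteq U$, and let $\lambda(A)=\infty$ if $A\not\subseteq U$. This is the least number of vertices outside $A$ that meet all paths from $A$ to $V(G)\setminus U$, so it can be computed by maximum flow. If $\lambda(A)>k$, we list nothing. Otherwise, if $N(A)=\emptyset$, we list $A$. In the remaining case we pick $v\in N(A)$ and put $A'=A\cup\{v\}$.

Suppose that $\lambda(A')=\lambda(A)$, and let $R$ attain $\lambda(A')$. By passing to the component containing $A'$, we may assume that $R$ is connected. For a feasible $C$ we have $|N(C\cap R)|\geq\lambda(A)=|N(R)|$, and so $|N(C\cup R)|\leq|N(C)|$ by~\eqref{eq:submod}. Thus $C\cup R$ is a feasible superset of $C$ containing $v$, and we replace $A$ by $A'$ without branching.

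Suppose that $\lambda(A')>\lambda(A)$. A set attaining $\lambda(A)$ then has $v$ as a neighbor, so $1\leq\lambda(A)\leq k$. Every feasible set contains $v$ or has $v$ as a neighbor. Accordingly, we recurse on $(G,A',U,k)$ and on $(G-v,A,U\setminus\{v\},k-1)$.

The quantity $2k-\lambda(A)$ is unchanged by a nonbranching step and is positive at every branching. It decreases in both branches, because deleting $v$ lowers $\lambda(A)$ by at most one. Hence a path of the recursion tree has at most $2k$ branchings. It has at most $n$ steps, since $V(G)\setminus A$ shrinks in each step.
\end{proof}

The second lemma is the usual bounded search tree for vertex deletion.

\begin{lemma}[\cite{Cai96}]\label{lem:branch}
Given a graph $G$ and an integer $k\geq 0$, in time $d^k\cdot n^{d+\Oh(1)}$ one can list at most $d^k$ sets $X$ with $G-X$ being $\cF$-free, such that every set $Y$ of size at most $k$ with $G-Y$ being $\cF$-free contains one of them.
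\end{lemma}

\begin{proof}
Start with $X=\emptyset$. If $G-X$ is $\cF$-free, list $X$. Otherwise, if $|X|<k$, find a forbidden induced subgraph of $G-X$ and branch on which of its at most $d$ vertices to add to $X$. If $X\subseteq Y$, then $Y$ contains one of these vertices, so the inclusion is kept in some branch.
\end{proof}

\section{\probForb}\label{sec:forb}

In this section we prove Theorem~\ref{thm:forb}. We first construct the packing and establish the two properties that we need. Then we give the algorithm.

\subsection{Packing phase}

A \emph{piece} is a graph obtained from a member of $\cF$ by deleting at least one, but not all, of its components. A \emph{sample} of a set $C\subseteq V(G)$ is a nonempty set $S\subseteq C$ such that every piece that occurs as an induced subgraph of $G[C]$ also occurs as an induced subgraph of $G[S]$. Let $s$ be one plus the total number of vertices of all pieces, taken up to isomorphism; this constant depends on $\cF$ only. Every nonempty set has a sample of size at most $s$: take any one of its vertices and one copy of each piece that occurs in it.

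Let $S$ be an $\cF$-free set. We say that $Z\subseteq V(G)$ is \emph{$S$-bad} if $S\cup Z$ is not $\cF$-free. An inclusion minimal $S$-bad set is nonempty and has at most $d$ vertices. Hence in time $n^{d+\Oh(1)}$ we can list these sets and greedily select a maximal family of pairwise disjoint ones. We denote the union of the selected sets by $T_S$. By the maximality of the family, \emph{every $S$-bad set meets $T_S$}.

\begin{lemma}\label{lem:swap}
Let $S$ be a sample of an $\cF$-free set $C$. If $Z$ is $S$-bad and $Z\cap N(C)=\emptyset$, then $Z\setminus C$ is $S$-bad.
\end{lemma}

\begin{proof}
Let $Q\subseteq S\cup Z$ induce a member of $\cF$. Since $Q$ avoids $N(C)$, no edge joins $Q\setminus C$ to $C$. Since $C$ is $\cF$-free, $Q\setminus C\neq\emptyset$. Hence $Q\cap C$ is empty or induces a piece, and in both cases there is $P\subseteq S$ such that $G[P]$ is isomorphic to $G[Q\cap C]$. As $P\subseteq C$, no edge joins $Q\setminus C$ to $P$ either. Therefore $P\cup(Q\setminus C)$ induces a graph isomorphic to $G[Q]$, and this set is contained in $S\cup(Z\setminus C)$.
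\end{proof}

\begin{lemma}\label{lem:packing}
Let $S$ be a sample of a $t$-secluded $\cF$-free set $C$, and let $Y=N(C)\cup(T_S\setminus C)$. Then
\begin{itemize}
\item[(i)] $|C\cap T_S|\leq (d-1)t$, and
\item[(ii)] $G-Y$ is $\cF$-free.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A minimal $S$-bad set that meets $C$ also meets $N(C)$, since otherwise Lemma~\ref{lem:swap} gives a smaller $S$-bad subset. The selected sets are disjoint, so at most $t$ of them meet $C$, and each of those has at most $d-1$ vertices in $C$.

(ii) If $Z=V(G)\setminus Y$ is not $\cF$-free, then it is $S$-bad. It avoids $N(C)$, so $Z\setminus C$ is $S$-bad by Lemma~\ref{lem:swap}. But $Z\setminus C$ does not meet $T_S$, a contradiction.
\end{proof}

\subsection{The FPT algorithm}

We are ready to prove the theorem, which we restate with an explicit running time.

\medskip
\noindent\textbf{Theorem~\ref{thm:forb}.}
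\emph{\probForb can be solved in time $(4d)^{(d+1)t}\cdot n^{s+d+\Oh(1)}$.}

\begin{proof}
Let $(G,\omega,t,w)$ be an instance. We generate \emph{candidates} as follows.
\begin{enumerate}
\item For each nonempty $\cF$-free set $S$ of at most $s$ vertices, pick $r\in S$ and compute $T_S$. Let $G'$ be obtained from $G$ by attaching a new pendant neighbor to each vertex of $T_S$.
\item Apply Lemma~\ref{lem:imp} to $G'$ with $A=\{r\}$, $U=V(G)$ and $k=dt$.
\item For each set $D$ listed in Step~2, apply Lemma~\ref{lem:branch} to $G[D]$ with $k=(d+1)t$.
\item For each set $X$ listed in Step~3, apply Lemma~\ref{lem:imp} to $G$ with $A=\{r\}$, $U=D\setminus X$ and $k=t$. The sets listed in this step are the candidates.
\end{enumerate}
We answer yes if and only if some candidate has weight at least $w$.

Each candidate is connected and $t$-secluded in $G$, and it is $\cF$-free because it lies in an $\cF$-free set $D\setminus X$. As the weights are positive, it remains to show that every connected $t$-secluded $\cF$-free set $C$ is contained in a candidate.

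Consider an iteration of Step~1 in which $S$ is a sample of $C$; in particular, $r\in C$. Every set $W\subseteq V(G)$ satisfies
\[
|N_{G'}(W)|=|N_G(W)|+|W\cap T_S|.
\]
By Lemma~\ref{lem:packing}(i), we get $|N_{G'}(C)|\leq t+(d-1)t=dt$. Hence Step~2 lists a set $D\supseteq C$, and this set satisfies $|D\cap T_S|\leq|N_{G'}(D)|\leq dt$.

Let $Y=N_G(C)\cup(T_S\setminus C)$. Then $|Y\cap D|\leq t+dt$, and $D\setminus Y$ is $\cF$-free by Lemma~\ref{lem:packing}(ii). Hence Step~3 lists a set $X\subseteq Y\cap D$. Since $Y$ is disjoint from $C$, we have $C\subseteq D\setminus X$. Thus $C$ is feasible in the corresponding call of Step~4, and this call lists a candidate containing $C$.

To bound the running time, note that there are at most $n^s$ choices of $S$. For each of them, Steps~2--4 explore at most $4^{dt}\cdot d^{(d+1)t}\cdot 4^t=(4d)^{(d+1)t}$ branches, at a cost of $n^{d+\Oh(1)}$ per branch.
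\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proof shows that all inclusion maximal connected $t$-secluded $\cF$-free sets are among at most $(4d)^{(d+1)t}\cdot n^s$ candidates, which do not depend on the weights. If the members of $\cF$ are connected, then there are no pieces and $s=1$. In this case we have $2^{\Oh(t)}\cdot n$ candidates and running time $2^{\Oh(t)}\cdot n^{d+\Oh(1)}$, as in~\cite{JansenKW25}. Jansen et al.\ obtain these two bounds for disconnected members as well, where our guess of a sample gives a polynomial of larger degree. This degree depends on $\cF$ only, as it does in the theorem of Golovach et al. The dependence on $t$ cannot be improved to $2^{o(t)}$, even for $\cF=\{K_3\}$, unless the Exponential Time Hypothesis fails~\cite{JansenKW25}.

Our argument needs forbidden subgraphs of bounded size, both in Lemma~\ref{lem:branch} and in Lemma~\ref{lem:packing}(i). It therefore does not cover secluded trees, for which Donkers, Jansen and de Kroon~\cite{DonkersJK23} gave an algorithm with running time $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$. It would be interesting to know whether a packing argument can be used there too.

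\begin{thebibliography}{99}

\bibitem{AnandLLS25}
A.~Anand, E.~Lee, J.~Li, and T.~Saranurak.
All-subsets important separators with applications to sample sets, balanced separators and vertex sparsifiers in directed graphs.
arXiv:2504.20027, 2025.

\bibitem{BevernFMMSS18}
R.~van Bevern, T.~Fluschnik, G.~B. Mertzios, H.~Molter, M.~Sorge, and O.~Such\'y.
The parameterized complexity of finding secluded solutions to some classical optimization problems on graphs.
\emph{Discrete Optim.}, 30:20--50, 2018.

\bibitem{BlazejJORS26}
V.~Bla\v{z}ej, S.~Jana, J.~Olkowski, M.~S. Ramanujan, and P.~Strulo.
Important cuts with logical constraints: A meta-theorem for Eulerian digraphs.
arXiv:2611.19368, 2026.

\bibitem{Cai96}
L.~Cai.
Fixed-parameter tractability of graph modification problems for hereditary properties.
\emph{Inform. Process. Lett.}, 58(4):171--176, 1996.

\bibitem{ChenLL09}
J.~Chen, Y.~Liu, and S.~Lu.
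An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55(1):1--13, 2009.

\bibitem{ChitnisCHPP16}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk.
Designing FPT algorithms for cut problems using randomized contractions.
\emph{SIAM J. Comput.}, 45(4):1171--1229, 2016.

\bibitem{CyganFKLMPPS15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DonkersJK23}
H.~Donkers, B.~M.~P. Jansen, and J.~J.~H. de Kroon.
Finding $k$-secluded trees faster.
\emph{J. Comput. Syst. Sci.}, 138:103461, 2023.

\bibitem{GolovachHLM20}
P.~A. Golovach, P.~Heggernes, P.~T. Lima, and P.~Montealegre.
Finding connected secluded subgraphs.
\emph{J. Comput. Syst. Sci.}, 113:101--124, 2020. Theorem numbering follows arXiv:1710.10979.

\bibitem{JansenKW25}
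B.~M.~P. Jansen, J.~J.~H. de Kroon, and M.~W{\l}odarczyk.
Single-exponential FPT algorithms for enumerating secluded $\cF$-free subgraphs and deleting to scattered graph classes.
\emph{J. Comput. Syst. Sci.}, 148:103597, 2025. Also arXiv:2309.11366.

\bibitem{LewisY80}
J.~M. Lewis and M.~Yannakakis.
The node-deletion problem for hereditary properties is NP-complete.
\emph{J. Comput. Syst. Sci.}, 20(2):219--230, 1980.

\bibitem{Marx06}
D.~Marx.
Parameterized graph separation problems.
\emph{Theor. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{PilipczukW18}
M.~Pilipczuk and M.~Wahlstr\"om.
Directed multicut is W[1]-hard, even for four terminal pairs.
\emph{ACM Trans. Comput. Theory}, 10(3):13:1--13:18, 2018.

\end{thebibliography}

\end{document}
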